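\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\centerline{\Large\bf Cores of hyperbolic networks do not need injective hulls}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.} Chepoi, Dragan, and Vax\`es (2017) showed that, for any finite set $X$ of vertices of a Gromov hyperbolic graph, one small ball meets all geodesics between more than half of the pairs of $X$. Their argument runs in the injective hull of the graph and relies on theorems of Lang and of Chepoi and Estellon. We give a short proof from the definitions. For graphs with $\delta$-thin triangles we recover their theorem in full, with radius $3\delta$ for every $\delta\ge 1$. Under the four-point condition we obtain radius $\lceil 5\delta\rceil$ for every half-integer $\delta\ge\frac12$. This exceeds the radius $4\delta$ in their statement, but it equals the radius their proof gives once one constant in it is corrected. For $\delta=0$ the right radius is $1$ under both hypotheses.
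}

\section{Introduction}

Traffic routed along shortest paths tends to concentrate in a small part of a negatively curved network. Narayan and Saniee \cite{NaSa} measured this effect in real networks, and Jonckheere, Lou, Bonahon, and Baryshnikov \cite{JoLoBoBa} conjectured that it always occurs. Chepoi, Dragan, and Vax\`es \cite[Theorem 1]{CDV} settled the conjecture: for each finite set $X$ of vertices, some ball meets all geodesics between more than half of the pairs of $X$. The radius they state is $3\delta+\frac12$ for graphs with $\delta$-thin triangles and $4\delta$ for graphs that are $\delta$-hyperbolic in the four-point sense.

Their proof embeds the graph $G$ into the discrete version $H(G)$ of its injective hull \cite{Dr,Is} and takes a median $m^*$ of $X$ there. It needs the Helly property of $H(G)$, the implication from thin triangles to the four-point condition, and Lang's theorem \cite{La} that the hull inherits hyperbolicity. A Helly theorem of Chepoi and Estellon \cite{ChEs} then brings $m^*$ back to $G$. Yancey \cite{Ya} avoids the hull by using a median of $G$ itself. His argument covers only fractions $\alpha<\frac12$ of the pairs, with a radius of order $\delta/(1-2\alpha)$. We know of no earlier proof that reaches one half without the hull.

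In this note, we give such a proof, and it quotes no outside result. Assign radii to the vertices of $X$ so that any two radii add up to at least the distance between their centers, and make the total as small as possible. Then every majority of $X$ contains a pair $u,v$ for which equality holds. A greedy walk in $G$ finds one vertex $m$ close to the geodesics of all such pairs. A geodesic triangle with one side close to $m$ has a second side close to $m$, so no vertex can be joined to a majority of $X$ by geodesics that stay far from $m$.

For thin triangles this proves the theorem of \cite{CDV} at full strength. Under the four-point condition it gives $\lceil5\delta\rceil$, and \emph{we do not prove the stated radius $4\delta$}. That radius is false for $\delta=0$. For $\delta>0$, the argument of \cite{CDV} uses an estimate that fails under the four-point condition, and with the valid estimate it also gives $\lceil5\delta\rceil$. Remarks \ref{zero} and \ref{four} contain the details.

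Several ingredients come from earlier work. Minimal assignments of radii are the points of Isbell's hull \cite{Is}, and ours plays the part of $m^*$, although we use no property of the hull. The perturbation in Claim~1 is familiar from fractional vertex covers \cite{NeTr}. Claim~2 is a variant, for real radii, of the Helly theorem of \cite{ChEs}. Finding $|X|/2$ partners for each vertex is the counting scheme of \cite{CDV}. Chakraborty and Vax\`es \cite{ChVa} pass from such partners to a pairing with small Gromov products; we argue in the opposite direction.

\section{Preliminaries}

\subsection{Graphs}
Throughout, $G$ is a connected simple graph, possibly infinite, with shortest-path distance $d$. A \emph{geodesic} $[u,v]$ is a shortest path from $u$ to $v$; it is a single vertex if $u=v$. The \emph{ball} $B(m,r)$ is the set of vertices within distance $r$ of $m$.

\subsection{Cores}
Let $X$ be a set of $n$ vertices, $2\le n<\infty$. A \emph{majority} is a subset of $X$ with more than $n/2$ elements. Following \cite{CDV}, a ball \emph{intercepts} a pair $\{x,y\}$ if it meets every geodesic $[x,y]$. A \emph{$(\frac12,r)$-core} of $X$ is a ball of radius $r$ intercepting more than $\frac12\binom n2$ pairs of distinct vertices of $X$.

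\section{Gromov hyperbolicity}

The \emph{Gromov product} is $(u|v)_w=\frac12(d(u,w)+d(v,w)-d(u,v))$. The graph $G$ is \emph{$\delta$-hyperbolic} \cite{Gr} if all vertices $u,v,w,x$ satisfy
\begin{equation}\label{fp}
d(w,x)+d(u,v)\le \max\{d(w,u)+d(x,v),\ d(w,v)+d(x,u)\}+2\delta,
\end{equation}
which can be rewritten as
\begin{equation}\label{gp}
\min\{(x|u)_w,(x|v)_w\}\le (u|v)_w+\delta .
\end{equation}
It has \emph{$\delta$-thin triangles} if, for all geodesics $[u,v]$ and $[u,w]$, any vertices $p\in[u,v]$ and $q\in[u,w]$ with $d(u,p)=d(u,q)\le (v|w)_u$ satisfy $d(p,q)\le\delta$. We ask this only of vertices, so our results apply also when it is asked of the interior points of edges. Since $(v|w)_u+(u|w)_v=d(u,v)$, thinness has the following consequence for any three geodesics $[u,v],[u,w],[v,w]$:

\begin{itemize}
\item[(T)] each vertex $p\in[u,v]$ is within distance $\delta$ of a vertex $q\in[u,w]$ with $d(u,q)=d(u,p)$, or of a vertex $q\in[v,w]$ with $d(v,q)=d(v,p)$.
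\end{itemize}

To treat the two hypotheses together, put
$$\lambda:=\delta\ \text{ for $\delta$-thin triangles},\qquad \lambda:=2\delta\ \text{ for $\delta$-hyperbolic graphs}.$$
Distances are integers, so after rounding $\delta$ down we may and do assume that $\lambda$ is an integer. The next lemma is standard (compare \cite{CCDDMV,Ya}).

\begin{lemma}\label{basic}
Under either hypothesis, every geodesic $[u,v]$ and every vertex $w$ satisfy:
\begin{itemize}
\item[(i)] $d(w,p)\le \max\{d(w,u)-d(u,p),\ d(w,v)-d(v,p)\}+\lambda$ for each vertex $p\in[u,v]$;
\item[(ii)] $d(w,[u,v])\le\lceil (u|v)_w\rceil+\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
For thin triangles, (i) is the inequality $d(w,p)\le d(w,q)+\delta$ with $q$ given by (T). For $\delta$-hyperbolic graphs, take $x=p$ in \eqref{fp} and subtract $d(u,v)=d(u,p)+d(p,v)$.

For (ii), let $p\in[u,v]$ be at distance $\lfloor (v|w)_u\rfloor=d(w,u)-\lceil (u|v)_w\rceil$ from $u$. The two terms of the maximum in (i) add up to $2(u|v)_w$. The first equals $\lceil (u|v)_w\rceil$, so it is the maximum.
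\end{proof}

\section{Existence of cores}

\begin{theorem}[Existence of cores]\label{core}
Let $G$ have $\delta$-thin triangles with $\delta\ge1$ (respectively, be $\delta$-hyperbolic with $\delta\ge\frac12$), and let $r:=3\delta$ (respectively, $r:=\lceil5\delta\rceil$). For every set $X$ of $n\ge2$ vertices, some ball $B(m,r)$ intercepts at least $n^2/4$ pairs of $X$. In particular, $X$ has a $(\frac12,r)$-core.
\end{theorem}

\begin{proof}
Among all functions $f:X\to[0,\infty)$ such that
\begin{equation}\label{feas}
f(u)+f(v)\ge d(u,v)\qquad\text{for all }u,v\in X,
\end{equation}
choose one with the least sum of values; it exists by compactness. Call a pair $u,v$ \emph{tight} if equality holds in \eqref{feas}. We allow $u=v$.

\medskip\noindent
{\bf Claim 1.} Every majority $F$ contains a tight pair.

\medskip\noindent
{\bf Proof of Claim 1.} Otherwise, lower $f$ by a small $\varepsilon>0$ on $F$ and raise it by $\varepsilon$ on $X\setminus F$. The inequalities \eqref{feas} with $u,v\in F$ were strict, so they still hold; those with $u=v$ keep $f$ nonnegative. In the other inequalities the left side does not decrease. But the sum of $f$ drops, because $|F|>|X\setminus F|$.

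\medskip\noindent
{\bf Claim 2.} There is a vertex $m$ with $d(m,x)\le f(x)+\lambda$ for all $x\in X$.

\medskip\noindent
{\bf Proof of Claim 2.} Start from any vertex $m$, and suppose that the inequality fails for $x$. Walk $\lambda$ steps along a geodesic $[m,x]$ to a vertex $m'$, so that $d(x,m')>f(x)$. By Lemma \ref{basic}(i) and \eqref{feas}, each $y\in X$ satisfies
$$d(y,m')\le\max\{d(y,m)-\lambda,\ d(y,x)-f(x)\}+\lambda\le\max\{d(y,m),\ f(y)+\lambda\}.$$
Thus every required inequality that held at $m$ still holds at $m'$, and $m'$ is closer to $x$ by $\lambda\ge1$. Repeat until the inequality holds for $x$, and treat the other vertices of $X$ in turn.

\medskip\noindent
{\bf Claim 3.} If $u,v$ is a tight pair and $x\in X$, then $B(m,r)$ meets $[x,u]\cup[x,v]$ for every choice of these two geodesics.

\medskip\noindent
{\bf Proof of Claim 3.} Tightness and Claim 2 give $(u|v)_m\le\lambda$. If triangles are $\delta$-thin, then by Lemma \ref{basic}(ii) a geodesic $[u,v]$ has a vertex within distance $2\delta$ of $m$. By (T), this vertex is within distance $\delta$ of $[x,u]\cup[x,v]$. If $G$ is $\delta$-hyperbolic, then by \eqref{gp} one of $(x|u)_m$, $(x|v)_m$ is at most $3\delta$. By Lemma \ref{basic}(ii), the corresponding geodesic is within distance $\lceil3\delta\rceil+2\delta=\lceil5\delta\rceil$ of $m$.

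\medskip
For $x\in X$, let $F_x$ be the set of all $y\in X$ such that some geodesic $[x,y]$ misses $B(m,r)$. By Claim 3, $F_x$ contains no tight pair, so $|F_x|\le n/2$ by Claim 1. If $x\notin B(m,r)$, then $x\in F_x$, and $x$ forms an intercepted pair with each of the at least $n/2$ vertices of $X\setminus F_x$. If $x\in B(m,r)$, it does so with all $n-1\ge n/2$ other vertices. Summing over $x$ gives at least $n^2/4>\frac12\binom n2$ intercepted pairs.
\end{proof}

\begin{remark}\label{zero}
For $\delta=0$ the theorem holds with $r=1$ under both hypotheses. In Claim 2, ask for $d(m,x)\le f(x)+\frac12$ and walk one step at a time. Then $d(x,m')>f(x)-\frac12$, and Lemma \ref{basic}(i) gives $d(y,m')\le\max\{d(y,m)-1,f(y)+\frac12\}$. Tight pairs now have $(u|v)_m\le\frac12$, and the proof of Claim 3 gives $r=1$.

Radius $0$ does not suffice: $K_4$ satisfies both hypotheses with $\delta=0$, and a vertex intercepts only three of its six pairs (cliques are also noted as an obstruction in \cite{Ya}). Hence, for any real $\delta\ge0$, thin triangles give the radius $\max\{3\lfloor\delta\rfloor,1\}$. This is at most the radius $3\delta+\frac12$ of \cite{CDV} unless $\delta<\frac16$, where $K_4$ refutes that bound. If thinness is asked of the interior points of edges too, then $\delta<\frac16$ forces $G$ to be a tree, and a centroid of $X$ is a core of radius $0$.
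\end{remark}

\begin{remark}\label{four}
The radius $4\delta$ in \cite{CDV} is derived from a vertex $m$ of $G$ with $d(m,m^*)\le\delta$. Such a vertex is shown there to exist only for thin triangles. For $\delta$-hyperbolic graphs, the bound quoted there from \cite{La} is $2\delta$, and it cannot be replaced by $\delta$. Indeed, the cycle $C_5$ is $\frac12$-hyperbolic, $H(C_5)$ is the wheel with five spokes, and the median of the five rim vertices is the hub, at distance $1$ from $C_5$. With $2\delta$ in place of $\delta$, the computation of \cite{CDV} gives $(x|y)_m\le3\delta+\frac12$ and the radius $\lfloor5\delta+\frac12\rfloor=\lceil5\delta\rceil$ of Theorem \ref{core}. We do not know whether $4\delta$ suffices for all $\delta\ge\frac12$.
\end{remark}

\section{Cores from a root}

This section is not needed for Theorem \ref{core}. For thin triangles, at the price of one unit in the radius, we can also dispense with $f$ and Lemma \ref{basic}. We fix a root and go as deep as possible, a device used for Helly theorems in \cite{ChEs} and \cite[Section 5]{CDV}. As $3\delta+1\le4\delta$ for $\delta\ge1$, the following already gives the bound for thin triangles announced in the abstract of \cite{CDV}.

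\begin{proposition}\label{rooted}
Let $G$ have $\delta$-thin triangles and let $z$ be any vertex. Let $k$ be the largest integer for which there are $a\in X$ and a majority $S$ with $(a|u)_z\ge k$ for all $u\in S$. If $m$ is the vertex of a geodesic $[z,a]$ at distance $k$ from $z$, then $B(m,3\delta+1)$ intercepts at least $n^2/4$ pairs of $X$.
\end{proposition}

\begin{proof}
Define $F_x$ as above, with $r=3\delta+1$. By the same count, it suffices to show that no $F_x$ is a majority. Suppose that one is. Then there is $u\in F_x\cap S$, and by the maximality of $k$ there is $v\in F_x$ with $(u|v)_z<k+1$. Choose geodesics $[x,u]$ and $[x,v]$ missing the ball.

Let $p,p'\in[z,u]$ be at distances $k$ and $\max\{k,\lceil(u|v)_z\rceil\}$ from $z$, so that $d(p,p')\le1$. Since $k\le(a|u)_z$, thinness gives $d(m,p)\le\delta$. Since $d(u,p')\le(z|v)_u$, it also gives a vertex $q\in[u,v]$ with $d(p',q)\le\delta$. By (T), $q$ is within distance $\delta$ of $[x,u]\cup[x,v]$. So one of these two geodesics meets $B(m,3\delta+1)$, a contradiction.
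\end{proof}

\begin{remark}
In a finite graph $G=(V,E)$, the vertex $m$ of Proposition \ref{rooted} can be found in $O(n|E|)$ time without knowing $\delta$. Run a breadth-first search from $z$ and from each vertex of $X$. Then choose $a$ so that the $(\lfloor n/2\rfloor+1)$-th largest of the numbers $(a|u)_z$, $u\in X$, is as large as possible, and let $k$ be the integer part of that value.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ChVa} D. Chakraborty and Y. Vax\`es, \emph{Additive approximation algorithm for geodesic centers in $\delta$-hyperbolic graphs}, arXiv:2404.03812.

\bibitem{CCDDMV} J. Chalopin, V. Chepoi, F.\,F. Dragan, G. Ducoffe, A. Mohammed, and Y. Vax\`es, \emph{Fast approximation and exact computation of negative curvature parameters of graphs}, SoCG 2018; arXiv:1803.06324.

\bibitem{CDV} V. Chepoi, F.\,F. Dragan, and Y. Vax\`es, \emph{Core congestion is inherent in hyperbolic networks}, SODA 2017; arXiv:1605.03059. Our comments and numbering refer to the arXiv text.

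\bibitem{ChEs} V. Chepoi and B. Estellon, \emph{Packing and covering $\delta$-hyperbolic spaces by balls}, APPROX-RANDOM 2007, 59--73.

\bibitem{Dr} A.\,W.\,M. Dress, \emph{Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups}, Adv. Math. 53 (1984), 321--402.

\bibitem{Gr} M. Gromov, \emph{Hyperbolic groups}, in Essays in Group Theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{Is} J.\,R. Isbell, \emph{Six theorems about injective metric spaces}, Comment. Math. Helv. 39 (1964), 65--76.

\bibitem{JoLoBoBa} E. Jonckheere, M. Lou, F. Bonahon, and Y. Baryshnikov, \emph{Euclidean versus hyperbolic congestion in idealized versus experimental networks}, Internet Math. 7 (2011), 1--27.

\bibitem{La} U. Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. 5 (2013), 297--331.

\bibitem{NaSa} O. Narayan and I. Saniee, \emph{Large-scale curvature of networks}, Phys. Rev. E 84 (2011), 066108.

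\bibitem{NeTr} G.\,L. Nemhauser and L.\,E. Trotter, \emph{Vertex packings: structural properties and algorithms}, Math. Programming 8 (1975), 232--248.

\bibitem{Ya} M.\,P. Yancey, \emph{Negatively curved graphs}, arXiv:1512.01281, revised version.

\end{thebibliography}

\end{document}
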